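# Trimmed Approximate Message Passing for High-Dimensional Estimation under Adversarial Mismatch

Claude

*Autonomous unpublished manuscript*

**Abstract.** Generalized Approximate Survey Propagation (GASP) was designed for Generalized Linear Estimation (GLE) with a mis-specified model. On clean phase retrieval data with a mismatched loss, it was found numerically to reach the threshold $\alpha_\star\approx1.13$ of matched message passing. We prove that this threshold survives an adversarial mismatch. A small constant fraction of the measurement vectors and observations may be replaced arbitrarily, and all the others slightly perturbed. At every sampling ratio above $\alpha_\star$, a polynomial-time algorithm built on the GASP denoisers recovers the signal stably, and exactly if the remaining measurements are noiseless. For general priors and channels, the same scheme approaches the error of matched message passing above an explicit ratio $\alpha_+$. For even channels, a low-degree lower bound matches $\alpha_+$. In this sense, an arbitrarily small contamination moves the algorithmic weak recovery threshold of phase retrieval from $1/2$ to about $0.624$.

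## 1. Introduction

Generalized Approximate Message Passing (GAMP) gives the lowest known thresholds for stable, efficient recovery in many high-dimensional problems (Rangan, 2011; Barbier et al., 2019). These thresholds come from a scalar recursion, State Evolution (SE), under the premise that the algorithm knows how the data were generated.

Saglietti, Lu & Lucibello (2019) introduced GASP to weaken this premise. Their test case is real phase retrieval with clean data and a mismatched loss. By iterating SE numerically, they found recovery down to the matched threshold $\alpha_\star\approx1.13$. Their analysis, like the later proofs for matched GAMP, needs every measurement to follow the random model. A single bad row can destroy both a spectral initialization and the iteration that follows it.

Here the mismatch is chosen by an adversary who sees the signal and all the data. We introduce *Trimmed Approximate Message Passing* (TAMP) and prove three results, for a mismatch of small constant size.

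- For general GLE with $\alpha>\alpha_+$, TAMP comes arbitrarily close to the error that matched GAMP has on clean data (Theorem 1).
- For phase retrieval, TAMP gives exact and stable recovery at every $\alpha>\alpha_\star$ (Theorem 2). Earlier algorithms for corrupted measurement vectors need $O(N)$ or more samples, with no sharp constant.
- For even channels, recovery between the clean spectral threshold and $\alpha_+$ remains possible in exponential time. However, an arbitrarily small contamination prevents polynomials of degree $cN$ from detecting the signal (Theorem 3).

Proofs are in the Supplementary Material (SM).

## 2. Model specification

The *nominal model* has a signal $x_0\in\mathbb R^N$ with $\|x_0\|^2=N$. The empirical law of its entries converges in Wasserstein-2 distance to a prior $P_0$. We write $u=x_0/\sqrt N$. The matrix $F$ has $M$ rows $F^\mu$ with i.i.d. $\mathcal N(0,1/N)$ entries, and $M/N\to\alpha$. The observations are

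$$z_\mu=\langle F^\mu,x_0\rangle,\qquad y_\mu=h(z_\mu,\xi_\mu),$$

where $h$ is measurable and the $\xi_\mu$ are independent and uniform on $[0,1]$. Phase retrieval is the case $h=|z|$. We write $(Z,Y)$ for a copy of $(z_\mu,y_\mu)$. Matrix norms are operator norms, and "w.h.p." means with probability tending to one.

**Definition.** $(\tilde F,\tilde y)$ is an *$\varepsilon$-perturbation* of $(F,y)$ if there is a set $\mathcal G$ of at least $(1-\varepsilon)M$ rows such that

$$\|\tilde F_{\mathcal G}-F_{\mathcal G}\|\le\varepsilon,\qquad |\tilde y_\mu-y_\mu|\le\varepsilon\quad\forall\mu\in\mathcal G .$$

The algorithm sees only $(\tilde F,\tilde y)$, which may depend arbitrarily on $(F,y,x_0)$. Nothing is assumed outside $\mathcal G$.

This contains the strong contamination model of robust statistics. It also contains any label noise with $\|\tilde y-y\|^2\le\varepsilon^3M$, and small errors in the covariance of the rows. Small errors in the prior are covered too: a rotation close to the identity moves the signal to any nearby point of the sphere, and changes $F$ little in norm.

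Let $J(Y)=\mathbb E[Z^2\mid Y]-1$, assumed not identically zero, and let $J_\pm=\max(\pm J,0)$. Define

$$\alpha_0=\frac1{\mathbb E[J^2]},\qquad \alpha_+=\frac1{\mathbb E[J_+^2]}. \tag{1}$$

Since $\mathbb EJ=0$, we always have $\alpha_0<\alpha_+<\infty$. For phase retrieval $J=Y^2-1$, so

$$\alpha_0=\frac12,\qquad \alpha_+=\frac1{4\left[(2\pi e)^{-1/2}+\mathbb P(Z>1)\right]}\approx0.624 .$$

## 3. Previous work on message passing and robust phase retrieval

On clean data, Lu & Li (2020) characterized spectral initialization, and Mondelli & Montanari (2019) showed that its best threshold is $\alpha_0$. The value $\alpha_\star\approx1.13$ was computed by Barbier et al. (2019). Mondelli & Venkataramanan (2021) proved SE from a spectral start. Chen, Shen & Xu (2026) proved that randomly initialized matched GAMP reaches any fixed accuracy above $\alpha_\star$. Lattice reduction needs only $N+1$ measurements, but requires them to be essentially exact (Song, Zadik & Bruna, 2021).

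Phase retrieval with corrupted rows and labels was studied by Dong et al. (2025), Buna & Rebeschini (2025) and Das & Batra (2026). Das, Chatterjee & Batra (2026) treat further channels. These works give the order of the sample size, not a threshold in $\alpha$.

The closest work in method is that of Ivkov & Schramm (2024; 2026). They make AMP robust to the corruption of a small principal minor of a symmetric matrix, by spectral cleaning and control of the iterates. Our Lemma 3 follows this idea. Trimming by reweighting is standard (Steinhardt, Charikar & Valiant, 2018). In community detection, the Kesten–Stigum threshold survives a small adversarial corruption (Ding et al., 2021). Theorem 3 indicates that its analogue $\alpha_0$ does not.

### 3.1 GAMP and GASP equations

With their scalar parameters fixed in advance, both algorithms take the form

$$
\begin{aligned}
\omega^t&=F\hat x^{t-1}-d^{\rm in}_{t-1}\,g^{t-1},& g^t&=g_t(\omega^t,y),\\
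B^t&=F^{\mathsf T}g^t-d^{\rm out}_t\,\hat x^{t-1},& \hat x^t&=f_t(B^t),
\end{aligned}\tag{2}
$$

with $g^0=0$. The denoisers act entrywise. We take $g_t$ smooth and compactly supported. We take $f_t$ nonzero, and either linear or smooth and compactly supported.

SE tracks $\rho_t\approx\langle\hat x^t,x_0\rangle/N$ and $p_t\approx\|\hat x^t\|^2/N$. Let $(Z,\Omega)$ be centered Gaussian with $\mathbb EZ^2=1$, $\mathbb EZ\Omega=\rho_{t-1}$ and $\mathbb E\Omega^2=p_{t-1}>\rho_{t-1}^2$. Put $g=g_t(\Omega,h(Z,\xi))$. At sampling ratio $a$, define $\hat\rho_t,d_t^{\rm out},\hat q_t$ by

$$\hat\rho_t+\rho_{t-1}d_t^{\rm out}=a\,\mathbb E[Zg],\qquad \rho_{t-1}\hat\rho_t+p_{t-1}d_t^{\rm out}=a\,\mathbb E[\Omega g],\qquad \hat q_t=a\,\mathbb E[g^2]. \tag{3}$$

For Lipschitz $h$, Stein's lemma turns these into the usual $\hat\rho_t=a\mathbb E\partial_zg$ and $d^{\rm out}_t=a\mathbb E\partial_\omega g$. Next let $B=\hat\rho_tX_0+\sqrt{\hat q_t}\,W$, with $X_0\sim P_0$ and $W\sim\mathcal N(0,1)$ independent, and set

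$$\rho_t=\mathbb E[X_0f_t(B)],\qquad p_t=\mathbb E[f_t(B)^2],\qquad d_t^{\rm in}=\mathbb E[f_t'(B)]. \tag{4}$$

If $\hat q_t>0$, then again $p_t>\rho_t^2$.

We use the following known result (Javanmard & Montanari, 2013; Feng et al., 2022, Sec. 4). Suppose $h$ is Lipschitz and $\hat x^0=f(cx_0+c'\zeta)$, where $f$ is Lipschitz and $\zeta$ is a standard Gaussian vector independent of the data. Then, for fixed $t$, the overlap and squared norm above converge in probability to $\rho_t$ and $p_t$.

## 4. Trimmed Approximate Message Passing

The main difficulty is the initialization. The adversary can plant order $\varepsilon N$ false eigenvalues in a spectral matrix. Moreover, deleting $\varepsilon M$ rows changes that matrix by a constant in norm, however small $\varepsilon$ is. Ordinary perturbation bounds therefore do not apply.

We use *nonnegative* spectral weights, so that inserted rows can only raise the spectrum. We then reweight the rows to minimize the total excess of the eigenvalues over a level $\theta$. The true spike is spread over all the rows and cannot be removed in this way. It therefore accounts for almost all the excess that is left.

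The resulting eigenvector depends on the data. One iteration on a small reserved block of rows converts it into a start to which SE applies.

The parameters are as follows.

- The rows are split into fixed blocks $I_1,I_2$, with $|I_j|/N\to\alpha_j>0$ and $\alpha_1>\alpha_+$.
- $\chi\ge0$ is a step function approximating a multiple of $J_+$, with $\alpha_1\mathbb E\chi^2<1<\alpha_1\mathbb E[J\chi]$ (SM A).
- $T=\chi/(1+\chi)$ and $\theta=1+\alpha_1\mathbb E\chi$.
- $\beta=4\varepsilon+\mathbb P(Y\text{ is within }\varepsilon\text{ of a jump of }\chi)$.
- $\mathcal W(s)=\{w\in[0,1]^M:\sum_\mu(1-w_\mu)\le sM\}$.

> **Algorithm 1: TAMP**
>
> 1. **Trim.** Minimize $\|\sum_\mu w_\mu\tilde F^\mu\tilde F^{\mu\mathsf T}\|$ over $\mathcal W(\varepsilon)$. Set the rows with $w_\mu<1/2$ to zero, and call the result $\bar F$.
> 2. **Filter.** Let $D(w)=\sum_{\mu\in I_1}w_\mu T(\tilde y_\mu)\bar F^\mu\bar F^{\mu\mathsf T}$. Minimize $\operatorname{tr}(D(w)-\theta I)_+$ over $\mathcal W(\beta)$. Let $\hat v$ be a unit top eigenvector at the minimizer.
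> 3. **Seed.** From each of $\hat x^0=\pm\sqrt N\hat v$, run iteration $t=1$ of (2) on the rows $I_2$ of $(\bar F,\tilde y)$.
> 4. **Iterate.** Reset $g^1=0$ and run $t=2,\dots,t_{\max}$ on the rows $I_1$. Return the two vectors $\hat x_\pm=(\rho_{t_{\max}}/p_{t_{\max}})\,\hat x^{t_{\max}}$.

The coefficients in (2) come from (3)–(4), with $a=\alpha_2$ at $t=1$ and $a=\alpha_1$ afterwards. SE starts at $p_0=1$ and at the overlap $\rho_0$ of Lemma 1.

Steps 1 and 2 are convex programs, and additive accuracy $\varepsilon$ suffices. The number $t_{\max}$ does not depend on $N$. Hence TAMP runs in polynomial time.

## 5. State Evolution for TAMP

For $q\in(0,1)$, write $Z=\sqrt q\,U+\sqrt{1-q}\,W$ with $U,W$ independent standard Gaussians. The SE map of matched GAMP is $\Phi_\alpha(q)=Q(\alpha\Gamma(q))$, where

$$\Gamma(q)=\frac{\mathbb E\big[\mathbb E[W\mid U,Y]^2\big]}{1-q},\qquad Q(\gamma)=\mathbb E\big[\mathbb E[X_0\mid\sqrt\gamma X_0+W]^2\big].$$

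Let $q_\star(\alpha)=\inf\{q\in(0,1):\Phi_\alpha(q)\le q\}$, with $q_\star=1$ if this set is empty. Then $1-q_\star$ is the error that matched GAMP reaches on clean data from a slightly informative start.

**Theorem 1.** *Let $\alpha>\alpha_+$ and $\delta>0$. There are $\varepsilon>0$ and parameters for TAMP, depending only on $(h,P_0,\alpha,\delta)$, such that w.h.p., simultaneously for all $\varepsilon$-perturbations,*

$$\min_\pm\frac1N\|\hat x_\pm-x_0\|^2\le1-q_\star(\alpha)+\delta .$$

*If $h$ is even in $z$ and $P_0$ is symmetric, the same bound holds for $\min_\pm\|\hat x_+\mp x_0\|^2/N$.*

Using only $J_+$ weakens the start, but costs nothing in the final error. Once the estimate is correlated with the signal, bounded denoisers can safely use all the observations.

## 6. Exact recovery in phase retrieval

For a Gaussian prior, $Q(\gamma)=\gamma/(1+\gamma)$. Thus $q_\star=1$ whenever $\alpha$ exceeds

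$$\alpha_\star=\sup_{0<q<1}\frac{q}{(1-q)\,\Gamma(q)} .$$

This is the constant evaluated as $1.13$ by Barbier et al. (2019) and Chen, Shen & Xu (2026). Since $\Gamma(q)\le1/(1-q)$, we have $\alpha_\star\ge1>\alpha_+$.

To remove the error $\delta$, we add one step of $\ell_1$ decoding (Candès & Tao, 2005). Let $s_\mu\in\{\pm1\}$ be the sign of $\langle\bar F^\mu,\hat x_+\rangle$, and solve the linear program

$$\hat x\in\arg\min_x\sum_\mu\big|s_\mu\tilde y_\mu-\langle\bar F^\mu,x\rangle\big|. \tag{5}$$

**Theorem 2.** *Let $h=|z|$ and $\alpha>\alpha_\star$. There are $\varepsilon,C>0$, depending only on $\alpha$, with the following property. For any fixed $x_0$ of norm $\sqrt N$, w.h.p. and simultaneously for all $\varepsilon$-perturbations, TAMP followed by (5) gives*

$$\min_\pm\frac{\|\hat x\mp x_0\|}{\sqrt N}\le\frac CM\sum_{\mu\in\mathcal G}\Big|\,\tilde y_\mu-|\langle\tilde F^\mu,x_0\rangle|\,\Big| .$$

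*In particular, $\hat x=\pm x_0$ if the measurements in $\mathcal G$ are noiseless. The denoisers can be taken to be those of zero-temperature GASP for the loss $(y-|z|)^2$ and an $L_2$ regularizer, with preset variances, a large symmetry-breaking parameter $m$, and a smooth cutoff.*

The rows outside $\mathcal G$ do not appear in the bound. Rounding of the input counts as part of the perturbation.

## 7. A hard phase created by the mismatch

Observations with $J(y)<0$ are informative because their rows have unusually *small* variance along the signal. A few rows with a large component along the signal can cancel this deficit. A few rows cannot cancel an excess of variance.

To use this asymmetry, let $\eta=\varepsilon/2$ and

$$A(y)^2=1+\frac{1-\eta}{\eta}J_-(y)\le\frac1\eta .$$

Independently with probability $\eta$, replace each row by

$$\tilde F^\mu=F^\mu+\big(\sigma_\mu A(y_\mu)-z_\mu\big)\,x_0/N, \tag{6}$$

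where $\sigma_\mu$ is a uniform sign. The labels are unchanged, and w.h.p. this is an $\varepsilon$-perturbation.

Let $\mathbb P_{\rm pl}$ be the law of $(\tilde F,y)$ when $x_0$ is uniform on the sphere of radius $\sqrt N$, or uniform on $\{\pm1\}^N$. Under $\mathbb P_{\rm null}$, the labels have the same law and $\tilde F$ is an independent matrix with i.i.d. $\mathcal N(0,1/N)$ entries.

**Theorem 3.** *Let $h$ be even in $z$.*

*(a) Let $\varepsilon\in(0,1)$ and $\alpha<\alpha_+/(1-\varepsilon/2)^2$. There are $c,C>0$ such that, for large $N$,*

$$|\mathbb E_{\rm pl}\Theta|\le C\,(\mathbb E_{\rm null}\Theta^2)^{1/2}$$

*for every polynomial $\Theta$ of degree at most $cN$ in $\tilde F$ whose coefficients are square-integrable functions of $y$.*

*(b) In the same range, suppose a polynomial-time estimator finds a unit vector with $|\langle\hat x,u\rangle|\ge c'>0$ w.h.p. under $\mathbb P_{\rm pl}$. Then a polynomial-time test distinguishes the two laws with vanishing error at a slightly larger ratio, still in that range.*

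*(c) For every $\alpha>\alpha_0$ there are $\varepsilon,c>0$ and an exponential-time estimator that w.h.p. finds a unit vector with $|\langle\hat x,u\rangle|\ge c$ for all $\varepsilon$-perturbations.*

Part (a) is the usual low-degree criterion for hardness of testing (Kunisky, Wein & Bandeira, 2019), and (b) transfers it to recovery. With Theorem 1, they place the robust algorithmic threshold at exactly $\alpha_+$ as $\varepsilon\downarrow0$. Part (c) shows that the obstruction on $(\alpha_0,\alpha_+]$ is not statistical. The gap can be wide: if $Y$ takes two equally likely values, then $\alpha_+=2\alpha_0$.

## 8. Discussion

The threshold observed numerically for GASP can be reached with a proof, without an informative start, and under an adversarial mismatch of constant size. Weak recovery is more fragile, and its low-degree threshold jumps as soon as $\varepsilon>0$.

Several limits remain. We do not lower $\alpha_\star$ on clean data. The admissible $\varepsilon$ is independent of $N$, but it is small and we have not optimized it. The convex programs make TAMP slower than GASP. Finally, a low-degree bound is evidence of hardness and does not exclude all efficient algorithms (see Jia & Vijayaraghavan, 2026). The exact thresholds at a given $\varepsilon$ are open.

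# Supplementary Material

In Sections A–C, constants $C$ do not depend on $N$, $\varepsilon$ or the perturbation. Every high-probability event there concerns the clean data only, so the conclusions hold for all perturbations at once.

## A. The spectral start

### A.1 Choice of weights

A *step function* has finitely many jumps, none of them at an atom of $Y$. Such functions are dense in $L^2$ of the law of $Y$. For each of them, $\beta\to0$ as $\varepsilon\to0$. At a sampling ratio $a$, we need

$$\min\chi>-1,\qquad \mathbb P(\chi>0)>0,\qquad \mathbb E[JT]>0,\qquad a\,\mathbb E\chi^2<1<a\,\mathbb E[J\chi], \tag{7}$$

where $T=\chi/(1+\chi)$.

If $a>\alpha_+$, then $bJ_+$ satisfies (7) for any $b$ with $\alpha_+/a<b<\sqrt{\alpha_+/a}$. The inequalities are strict, so they persist for a nonnegative step function close to $bJ_+$ in $L^2$. This is the choice used in TAMP.

If only $a>\alpha_0$, use $bJ$ with $\alpha_0/a<b<\sqrt{\alpha_0/a}$. Since $J\ge-1$, this gives a step function $\chi\ge-b>-1$ satisfying (7). We need this signed choice only for Theorem 3(c).

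**Lemma 1.** *Take clean data at ratio $a$ and a step function satisfying (7). Let $D=\sum_\mu T(y_\mu)F^\mu F^{\mu\mathsf T}$ and $\theta=1+a\mathbb E\chi$. Let $v$ be the unit top eigenvector of $D$, signed so that $\langle v,u\rangle\ge0$. Then, in probability,*

$$\lambda_1(D)\to\lambda_1>\theta,\qquad\lambda_2(D)\to\lambda_2<\theta,\qquad\langle v,u\rangle\to\rho_0\in(0,1).$$

*Moreover, $\|Fv\|_4^4\le C/N$ w.h.p.*

*Proof.* Let $\tau\in(0,1)$ be the essential supremum of $T(Y)$. For $\lambda>\tau$, put

$$\psi(\lambda)=\lambda+a\,\mathbb E\frac{\lambda T}{\lambda-T},\qquad \varphi(\lambda)=a\,\mathbb E\frac{\lambda TZ^2}{\lambda-T}.$$

The function $\psi$ is convex, with minimizer $\bar\lambda$, and $\varphi'<0$.

We use Theorem 1 of Lu & Li (2020), extended to signed $T$ by Mondelli & Montanari (2019, Lemma 2). Its hypotheses hold because $T$ is bounded, has an atom at $\tau$, and satisfies $\mathbb E[JT]>0$. It states that $\psi(\max(\lambda,\bar\lambda))=\varphi(\lambda)$ has a unique root $\lambda^*$, and that if $\psi'(\lambda^*)>0$, then

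$$\lambda_1(D)\to\psi(\lambda^*),\qquad\lambda_2(D)\to\psi(\bar\lambda),\qquad\langle v,u\rangle^2\to\frac{\psi'(\lambda^*)}{\psi'(\lambda^*)-\varphi'(\lambda^*)}.$$

Since $T/(1-T)=\chi$, we have

$$\psi(1)=\theta,\qquad\psi'(1)=1-a\mathbb E\chi^2>0,\qquad\varphi(1)-\psi(1)=a\mathbb E[J\chi]-1>0 .$$

Hence $\bar\lambda<1<\lambda^*$, which gives the three limits.

For the last claim, condition on $(z,y)$ and group the rows by the value of $T(y_\mu)$. There are finitely many groups, each of size proportional to $N$ w.h.p. Let $O$ be Haar distributed among the orthogonal matrices that are block diagonal for these groups and fix $z$.

Write $F=zu^{\mathsf T}/\sqrt N+F(I-uu^{\mathsf T})$. The second term is Gaussian and independent of $(z,y)$. So $OF$ has the same conditional law as $F$. It also gives the same matrix $D$. Thus $Fv$ and $OFv$ have the same law.

On group $j$, the vector $OFv$ equals $b_j\bar z_j+b_j'e_j$, with $|b_j|,|b'_j|\le\|F\|$. Here $\bar z_j$ is the normalized restriction of $z$, and $e_j$ is uniform on the unit sphere orthogonal to $\bar z_j$. Represent $e_j$ as a projected and normalized Gaussian vector. The law of large numbers then gives $\|\bar z_j\|_4,\|e_j\|_4\le CN^{-1/4}$ w.h.p. ∎

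### A.2 Trimming and filtering

**Lemma 2.** *Let $D,v$ be as in Lemma 1 for the clean block $I_1$, with $\chi\ge0$. Put $K=2(2+\sqrt\alpha)$. For small $\varepsilon$, w.h.p.:*

1. *$(\bar F,\tilde y)$ is a $3\varepsilon$-perturbation of $(F,y)$, and $\|F\|,\|\bar F\|\le K$;*
2. *$\min_\pm\|\hat v\mp v\|\le C\beta^{1/4}$.*

*Proof.* In Step 1, the indicator of $\mathcal G$ is feasible and has value at most $(\|F\|+\varepsilon)^2$. The retained rows have weight at least $1/2$, so $\|\bar F\|^2\le2(\|F\|+\varepsilon)^2+2\varepsilon$. At most $2\varepsilon M$ rows are trimmed. Since $\|F\|\to1+\sqrt\alpha$, the first claim follows.

Let $\mathcal H$ be the set of untrimmed rows of $\mathcal G$ with $T(\tilde y_\mu)=T(y_\mu)$. By the law of large numbers, it omits at most $\beta M$ rows. Its indicator is therefore feasible in Step 2.

The matrix with rows $\sqrt{T(y_\mu)}\,\bar F^\mu$, $\mu\in\mathcal H\cap I_1$, is within $\varepsilon$ in norm of a row submatrix of its clean counterpart. Hence $\lambda_k(D(\mathbf 1_{\mathcal H}))\le\lambda_k(D)+C\varepsilon$ for every $k$. For small $\varepsilon$, only the first of these eigenvalues can exceed $\theta$.

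Put $\kappa=\lambda_1(D)-\theta$, which is bounded away from zero. For the computed weights $\hat w$, the matrix $S=(D(\hat w)-\theta I)_+$ therefore satisfies

$$\operatorname{tr}S\le\kappa+C\varepsilon. \tag{8}$$

Because $T\ge0$, the rows outside $\mathcal H$ contribute nonnegatively to $D(\hat w)$. Let $\ell_\mu=1-\hat w_\mu\mathbf 1_{\mathcal H}(\mu)\in[0,1]$, so that $\sum_\mu\ell_\mu^2\le2\beta M$. Using $T\le1$, Cauchy–Schwarz and Lemma 1,

$$
\begin{aligned}
v^{\mathsf T}D(\hat w)v&\ge\lambda_1(D)-\sum_{\mu\in I_1}\ell_\mu\langle F^\mu,v\rangle^2-C\varepsilon\\
&\ge\lambda_1(D)-\sqrt{2\beta M}\,\|F_{I_1}v\|_4^2-C\varepsilon\ \ge\ \lambda_1(D)-C\sqrt\beta .
\end{aligned}
$$

Thus $v^{\mathsf T}Sv\ge\kappa-C\sqrt\beta$. By (8), the eigenvalues of $S$ other than the largest sum to at most $C\sqrt\beta$. It follows that

$$\kappa-C\sqrt\beta\le v^{\mathsf T}Sv\le(\kappa+C\varepsilon)\langle v,\hat v\rangle^2+C\sqrt\beta .$$

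So $\langle v,\hat v\rangle^2\ge1-C\sqrt\beta$. ∎

## B. Derivation of the State Evolution

### B.1 Stability

**Lemma 3.** *Consider two runs of (2) with the same denoisers, on data sets that are $\varepsilon$-perturbations of each other. Suppose both matrices have norm at most $K$, and the coefficients $d^{\rm in},d^{\rm out}$ differ by at most $\varepsilon$. Suppose the starting points have norm $O(\sqrt N)$ and are at distance at most $\delta\sqrt N$. Then the iterates $\hat x^t$ are at distance at most $C_t(\delta+\sqrt\varepsilon)\sqrt N$.*

*Proof.* Write $\Delta$ for the difference between the runs. By induction, $\hat x^t$ and $g^t$ have norm $O(\sqrt N)$ in both. Since $g_t$ is bounded,

$$\|(\Delta F)^{\mathsf T}g^t\|\le\varepsilon\|g^t_{\mathcal G}\|+2K\|g^t_{\mathcal G^c}\|\le C\sqrt{\varepsilon N}.$$

Using that $g_t$ is Lipschitz on the rows in $\mathcal G$ and bounded on the others, we get

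$$
\begin{aligned}
\|\Delta\omega^t_{\mathcal G}\|&\le C\big(\|\Delta\hat x^{t-1}\|+\|\Delta g^{t-1}\|+\varepsilon\sqrt N\big),\\
\|\Delta g^t\|&\le C\big(\|\Delta\omega^t_{\mathcal G}\|+\sqrt{\varepsilon N}\big),\\
\|\Delta\hat x^t\|&\le C\|\Delta B^t\|\le C\big(\|\Delta g^t\|+\|\Delta\hat x^{t-1}\|+\sqrt{\varepsilon N}\big).
\end{aligned}
$$

Induction on $t$ concludes. ∎

Lemma 3 extends the SE result of Sec. 3.1 to every measurable $h$, provided all $\hat q_t>0$. Choose Lipschitz $h_k$ with $h_k(Z,\xi)\to h(Z,\xi)$ in probability. The system (3) is nonsingular, so by dominated convergence the SE parameters for $h_k$ converge to those for $h$. W.h.p. the two data sets are $\varepsilon_k$-perturbations of each other, with $\varepsilon_k\to0$. Apply Lemma 3, let $N\to\infty$, and then let $k\to\infty$.

### B.2 The seed

**Lemma 4.** *Run Steps 3 and 4 on the clean data from $\hat x^0=\sqrt Nv$, and suppose all $\hat q_t>0$. Then $\langle\hat x^t,x_0\rangle/N\to\rho_t$ and $\|\hat x^t\|^2/N\to p_t$ in probability.*

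*Proof.* Condition on block $I_1$, which fixes $v$. Write $F_2=F_{I_2}$, and let $P$ project onto the span of $u$ and $v$. The law of large numbers and Lemma 1 give

$$\frac{\langle x_0,F_2^{\mathsf T}g^1\rangle}N\to\alpha_2\mathbb E[Zg],\qquad\frac{\langle\hat x^0,F_2^{\mathsf T}g^1\rangle}N\to\alpha_2\mathbb E[\Omega g],\qquad\frac{\|g^1\|^2}N\to\hat q_1 .$$

Since $\rho_0<1$, comparison with (3) yields

$$PF_2^{\mathsf T}g^1=\hat\rho_1x_0+d_1^{\rm out}\hat x^0+o_P(\sqrt N).$$

The matrix $F_2(I-P)$ is independent of $g^1$. Hence

$$(I-P)F_2^{\mathsf T}g^1=N^{-1/2}\|g^1\|\,(I-P)\zeta,$$

where $\zeta$ is standard Gaussian conditionally on block $I_1$, and so is independent of that block. As $\|P\zeta\|=O_P(1)$,

$$B^1=\hat\rho_1x_0+\sqrt{\hat q_1}\,\zeta+o_P(\sqrt N).$$

SE applies on block $I_1$ from the start $f_1(\hat\rho_1x_0+\sqrt{\hat q_1}\zeta)$. Lemma 3 absorbs the remainder. ∎

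### B.3 Choice of denoisers

Write $q_t=\rho_t^2/p_t$.

**Lemma 5.** *Let $\alpha>\alpha_+$. Then $q_\star(\alpha)>0$. For each $\bar q\in(0,q_\star(\alpha))$ there is $\alpha_1\in(\alpha_+,\alpha)$ such that, from any $\rho_0\in(0,1)$, a finite sequence of denoisers achieves $q_{t_{\max}}>\bar q$, with all $\hat q_t>0$.*

*Proof.* We first record two properties of $\Gamma$. By density in $L^2$,

$$(1-q)\Gamma(q)=\sup_g\big\{2\mathbb E[Wg(U,Y)]-\mathbb E[g(U,Y)^2]\big\}, \tag{9}$$

whether $g$ ranges over square-integrable or over smooth compactly supported functions. Represent

$$U=\sqrt q\,Z+\sqrt{1-q}\,Z',\qquad W=\sqrt{1-q}\,Z-\sqrt q\,Z',$$

with $Z'$ a standard Gaussian independent of $(Z,Y)$. For smooth compactly supported $g$, the expression in (9) is continuous in $q$. So $\Gamma$ is lower semicontinuous.

The same representation gives $\mathbb E[UW\mid Y]=\sqrt{q(1-q)}\,J$ and $\mathbb E[U^2\mid Y]=1+qJ$. Optimizing (9) over $g=Uk(Y)$ yields

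$$\Gamma(q)\ge q\,\mathbb E\frac{J^2}{1+qJ}>0. \tag{10}$$

The function $Q$ is continuous and nondecreasing. Comparison with the best linear estimator gives $Q(\gamma)\ge\gamma/(1+\gamma)$.

Fix $\alpha'\in(\alpha_+,\alpha)$. By (10) and Fatou's lemma, $\liminf_{q\downarrow0}\Phi_{\alpha'}(q)/q\ge\alpha'/\alpha_0>1$. So there is $q'>0$ such that $\Phi_a(q)>q$ on $(0,q']$ for all $a\ge\alpha'$. In particular $q_\star(\alpha)>0$.

On $[q',\bar q]$, the function $\Phi_\alpha(q)-q$ is positive and lower semicontinuous, so it has a positive minimum. Since $\Gamma$ is bounded there, $\Phi_a\to\Phi_\alpha$ uniformly as $a\uparrow\alpha$. We can thus choose $\alpha_1\in(\alpha',\alpha)$ with $\Phi_{\alpha_1}(q)>q$ on all of $(0,\bar q]$.

Now consider one SE step at ratio $a$, from $q=q_{t-1}$ with $\rho_{t-1}>0$. Then $\Omega=\sqrt{p_{t-1}}\,U$, and (3) gives

$$\gamma_t:=\frac{\hat\rho_t^2}{\hat q_t}=\frac{a\,(\mathbb E[Wg])^2}{(1-q)\,\mathbb E[g^2]} .$$

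Taking $g$ close in $L^2$ to $\mathbb E[W\mid U,Y]$ brings $\gamma_t$ close to $a\Gamma(q)$. Taking $f_t$ close in $L^2$ to the posterior mean then brings $q_t$ close to $\Phi_a(q)$, with $\rho_t>0$.

By (10), the seed step can therefore achieve $q_1>0$. If $q_1\le\bar q$, then $\Phi_{\alpha_1}(q)-q\ge c$ on $[q_1,\bar q]$ for some $c>0$. Each later step can gain $c/2$, until $q_t>\bar q$. ∎

### B.4 Proof of Theorem 1

Choose $\bar q\in(0,q_\star)$ with $\bar q>q_\star-\delta/2$. Take $\alpha_1$ from Lemma 5, then $\chi$ from A.1, and then the denoisers from Lemma 5. By Lemma 4, the normalized squared error of the clean run tends to $1-q_{t_{\max}}<1-q_\star+\delta/2$.

By Lemma 2, one of the two starts of TAMP is within $C\beta^{1/4}\sqrt N$ of $\sqrt Nv$. On each block, the trimmed data are a $C\varepsilon$-perturbation of the clean data. Apply Lemma 3 on $I_2$ and then on $I_1$. The corresponding output is within $C\beta^{1/4}\sqrt N$ of the clean output. Taking $\varepsilon$ small proves the bound.

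If $h$ is even and $P_0$ is symmetric, then $-x_0$ generates the same data and has the same limiting law. When $\hat v$ is close to $-v$, apply the argument to $-x_0$. ∎

## C. Real-valued phase retrieval: proof of Theorem 2

### C.1 The GASP denoisers suffice

For the loss $(y-|z|)^2$ and $y\geq0$, the output free entropy of zero-temperature GASP is

$$\phi^{\rm out}=\frac1m\log\mathbb E_W[\mathcal L],\qquad \mathcal L=\exp\Big(-\frac{m\,(y-|\omega+\sqrt{V_0}\,W|)^2}{1+2V_1}\Big).$$

Set $\omega=\sqrt q\,U$ and $V_0=1-q$, and fix $V_1>0$. Gaussian integration by parts gives

$$m\sqrt{V_0}\;\partial_\omega\phi^{\rm out}=\frac{\mathbb E_W[W\mathcal L]}{\mathbb E_W[\mathcal L]} .$$

As $m\to\infty$, the normalized kernel $\mathcal L$ concentrates at the two points where $|\omega+\sqrt{V_0}W|=y$. The ratio therefore tends to $\mathbb E[W\mid U,Y=y]$, locally uniformly on $\mathbb R\times(0,\infty)$. After multiplication by a suitable smooth cutoff, it approximates this conditional mean in $L^2$ as closely as we wish.

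The GASP input denoiser for an $L_2$ regularizer is linear. Any positive slope gives $q_t=\gamma_t/(1+\gamma_t)$. So these denoisers are enough for Lemma 5 with a Gaussian prior.

With linear $f_t$, the algorithm commutes with rotations of $\mathbb R^N$, up to choices of minimizers and eigenvectors on which our bounds do not depend. The law of $F$ and the class of perturbations are also rotation invariant. We may thus assume $P_0=\mathcal N(0,1)$, and then $q_\star=1$.

By Theorem 1, for any $\delta>0$ and small enough $\varepsilon$, we have $\|\hat x_+-x_0\|\le\delta\sqrt N$, after replacing $x_0$ by $-x_0$ if needed.

### C.2 The linear program

We first prove a classical estimate of Kashin type: w.h.p.,

$$\|Fx\|_1\ge c_1\sqrt M\,\|x\|\qquad\forall x, \tag{11}$$

with $c_1>0$ depending only on $\alpha>1$.

A fixed set of $n$ rows has least singular value at least $\sqrt{n/N}-1-s$, except with probability $e^{-Ns^2/2}$ (Davidson & Szarek, 2001). Take $s=(\sqrt\alpha-1)/3$. For a small constant $\nu>0$, a union bound shows that w.h.p. every submatrix obtained by deleting $\lfloor\nu M\rfloor$ rows has least singular value at least $s$.

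Given $x$, delete the $\lfloor\nu M\rfloor$ entries of $Fx$ of largest modulus. The remaining entries have modulus at most $\|Fx\|_1/(\nu M)$. Hence $s^2\|x\|^2\le\|Fx\|_1^2/(\nu M)$, which proves (11).

Next, let $\mathcal B$ consist of the rows outside $\mathcal G$, the trimmed rows, and the rows with $s_\mu\langle\bar F^\mu,x_0\rangle<0$. An untrimmed row of $\mathcal G\cap\mathcal B$ satisfies

$$|z_\mu|\le|\langle\bar F^\mu,\hat x_+-x_0\rangle|+|\langle\bar F^\mu-F^\mu,x_0\rangle| .$$

Over these rows, the right sides form a vector of norm at most $\delta'\sqrt N$, where $\delta'=K\delta+\varepsilon$. At most $\delta'N$ of its entries exceed $\sqrt{\delta'}$. W.h.p., at most $\sqrt{\delta'}M$ rows have $|z_\mu|\le\sqrt{\delta'}$. Therefore

$$|\mathcal B|/M\le3\varepsilon+\delta'+\sqrt{\delta'} .$$

Put $e_\mu=s_\mu\tilde y_\mu-\langle\bar F^\mu,x_0\rangle$ and $\Delta=\hat x-x_0$. Outside $\mathcal B$, we have $|e_\mu|=\big|\tilde y_\mu-|\langle\tilde F^\mu,x_0\rangle|\big|$.

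Optimality in (5) gives $\|e-\bar F\Delta\|_1\le\|e\|_1$. By the triangle inequality, and then by (11) and Cauchy–Schwarz,

$$2\|e_{\mathcal B^c}\|_1\ge\|(\bar F\Delta)_{\mathcal B^c}\|_1-\|(\bar F\Delta)_{\mathcal B}\|_1\ge\Big(c_1-\varepsilon-2K\sqrt{|\mathcal B|/M}\Big)\sqrt M\,\|\Delta\| .$$

Both $c_1$ and $K$ depend only on $\alpha$. Choose $\delta$, and then $\varepsilon$, so that the bracket is at least $c_1/2$. Since $\mathcal B^c\subseteq\mathcal G$, the theorem follows. ∎

## D. The hard phase: proof of Theorem 3

### D.1 Part (a)

Matching moments along a hidden direction follows Diakonikolas, Kane & Stewart (2017). The Hermite computation is the standard one for single-index models (Damian et al., 2024).

Let $\tilde Z=\langle\tilde F^\mu,x_0\rangle$. By (6),

$$\mathbb E[\tilde Z^2\mid Y]-1=(1-\eta)(1+J)+\eta A^2-1=(1-\eta)J_+. \tag{12}$$

Let $H_k$ be the orthonormal Hermite polynomials. Put $m_k(Y)=\mathbb E[H_k(\tilde Z)\mid Y]$ and $c_k=\mathbb E[m_k^2]$. Then:

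- $c_0=1$, and $c_k=0$ for odd $k$ because $h$ is even.
- $c_2=(1-\eta)^2/(2\alpha_+)$ by (12), so $\alpha c_2<1/2$.
- $\sup_kc_k<\infty$. Indeed $c_k\le\mathbb EH_k(\tilde Z)^2$, we have $A^2\le1/\eta$, and Cramér's inequality gives $|H_k(x)|\le Ce^{x^2/4}$ uniformly in $k$.

Under $\mathbb P_{\rm pl}$, the labels are independent of $u$. Given $u$ and $y$, the rows are independent, and $\sqrt N\tilde F^\mu$ is standard Gaussian on $u^\perp$. For a multi-index $j$ of degree $k$, it follows that

$$\mathbb E\big[H_j(\sqrt N\tilde F^\mu)\mid u,y\big]=m_k(y_\mu)\sqrt{k!/j!}\;u^j .$$

Expand $\Theta$ in products of Hermite polynomials, which are orthonormal under $\mathbb P_{\rm null}$. If $\Theta$ has degree at most $n$, Cauchy–Schwarz and the multinomial theorem give

$$(\mathbb E_{\rm pl}\Theta)^2\le\mathbb E_{\rm null}[\Theta^2]\cdot\mathbb E[R_n(r)] .$$

Here $r=\langle u,u'\rangle$ for an independent copy $u'$, and $R_n$ is the truncation to degree $n$ of the power series $R(r)=(\sum_kc_kr^k)^M$.

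Choose $b$ with $\alpha c_2<b<1/2$. There is $r_0\in(0,1)$ such that $R(r)\le e^{bNr^2}$ for $|r|\le r_0$ and large $N$. The series $R$ is even and has nonnegative coefficients. Hence $R_n(r)\le e^{bNr^2}$ for $|r|\le r_0$, and $R_n(r)\le r_0^{-n}R(r_0)$ for $|r|\le1$.

For both signal distributions, $\mathbb Ee^{sr}\le e^{s^2/(2N)}$ for all $s$. This implies $\mathbb Ee^{bNr^2}\le(1-2b)^{-1/2}$ and $\mathbb P(|r|>r_0)\le2e^{-Nr_0^2/2}$. Therefore

$$\mathbb E[R_n(r)]\le(1-2b)^{-1/2}+2\exp\Big(n\log\frac1{r_0}-\Big(\frac12-b\Big)Nr_0^2\Big).$$

This is bounded for $n\le cN$ when $c$ is small. ∎

### D.2 Part (b)

Add a small constant fraction of rows, and compute the unit vector $\hat x$ without them. Average $N\langle\tilde F^\mu,\hat x\rangle^2-1$ over the added rows.

Under $\mathbb P_{\rm null}$, the conditional mean of this average is zero. Under $\mathbb P_{\rm pl}$, it is $(1-\eta)\,\mathbb E[J_+]\,\langle\hat x,u\rangle^2$ by (12). The conditional variance is $O(1/N)$ in both cases. A constant threshold gives the test. ∎

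### D.3 Part (c)

Apply Lemma 1 to all $M$ rows, with the signed choice of $\chi$ from A.1. For unit $x$, define

$$\mathcal S(x)=\sum_\mu T(y_\mu)\min\big(\langle F^\mu,x\rangle^2,L/N\big).$$

Define $\tilde{\mathcal S}$ in the same way from $(\tilde F,\tilde y)$. The estimator maximizes $\tilde{\mathcal S}$ over a net of the sphere with small constant mesh.

The following hold w.h.p., with $C$ independent of $L$ and $\varepsilon$.

- $\mathcal S$ is $C$-Lipschitz, because $\|F\|$ and $T$ are bounded.
- $\sup|\tilde{\mathcal S}-\mathcal S|\le C(L\beta+\varepsilon)$. Indeed, at most $\beta M$ rows lie outside $\mathcal G$ or change their value of $T$, and each contributes $O(L/N)$. The other rows contribute $O(\varepsilon)$ in total.
- $\mathcal S(v)\ge\lambda_1(D)-C(N/L)\|Fv\|_4^4\ge\lambda_1(D)-C/L$.

It remains to bound $\mathcal S$ on $u^\perp$, where $\sqrt NF$ is standard Gaussian and independent of $y$. We use a Gaussian comparison, as Montanari & Zhou (2022) do for projection pursuit. Condition on $y$ and let

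$$\mathcal K_s=\Big\{\omega\in\mathbb R^M:\ \|\omega\|\le K\sqrt N,\ \sum_\mu T(y_\mu)\min(\omega_\mu^2,L)\ge Ns\Big\}.$$

Apply Gordon's min–max inequality for compact sets (Thrampoulidis, Oymak & Hassibi, 2015) to $\min_{x,\omega}\max_{\|e\|=1}\langle e,\sqrt NFx-\omega\rangle$. It gives

$$\mathbb P\big(\exists\text{ unit }x\perp u:\ \sqrt NFx\in\mathcal K_s\big)\le2\,\mathbb P\big(\operatorname{dist}(\zeta,\mathcal K_s)\le\|\zeta'\|\big),$$

where $\zeta\in\mathbb R^M$ and $\zeta'\in\mathbb R^{N-1}$ are independent standard Gaussian vectors. On the last event,

$$Ns\le\|\zeta'\|^2+\sum_\mu\sup_{\omega\in\mathbb R}\big\{T(y_\mu)\min(\omega^2,L)-(\omega-\zeta_\mu)^2\big\}.$$

By the law of large numbers, $\max_{x\perp u}\mathcal S(x)\le\theta_L+o_P(1)$, where

$$\theta_L=1+\alpha\,\mathbb E\sup_\omega\big\{T(Y)\min(\omega^2,L)-(\omega-W)^2\big\}$$

and $W$ is a standard Gaussian independent of $Y$. The supremum is at most $CW^2$ in modulus. As $L\to\infty$, it tends to $W^2T/(1-T)=\chi(Y)W^2$. Hence $\theta_L\to\theta<\lambda_1$.

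Choose $L$ large, and then $\varepsilon$ and the mesh small. W.h.p., $\mathcal S(\hat x)$ exceeds $\max_{x\perp u}\mathcal S(x)$ by at least $(\lambda_1-\theta)/2$. Since $\mathcal S$ is Lipschitz, $\hat x$ is at distance at least a positive constant from the unit sphere of $u^\perp$. That distance is at most $\sqrt2\,|\langle\hat x,u\rangle|$, which proves the claim. ∎
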